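\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\swapnumbers

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\Qbar{\overline{\Q}}
\def\Fbar{\overline{\F}}
\def\Qab{\Q^{\mathrm{ab}}}
\def\Gm{\mathbf{G}_m}
\def\OL{\mathcal{O}}
\def\rd{\mathrm{rd}}
\def\Gal{\mathrm{Gal}}
\def\Area{\mathrm{Area}}
\def\Alt{\mathfrak{A}}
\def\Sym{\mathfrak{S}}
\def\diff{\mathfrak{d}}
\def\p{\mathfrak{p}}
\def\k{\underline{k}}

\begin{document}

\title{The Subfields of a Spider}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\Gamma$ be a finite connected graph, possibly with multiple edges, with marked vertices $v_1,\ldots,v_k$, repetitions allowed. Given $\k=(r_1,\ldots,r_k)\in\Z_{\ge0}^k$, the \emph{spider} $\Gamma_{\k}$ is formed by attaching a path of length $r_i$ (a \emph{leg}) at each $v_i$. Write $\lambda$ for its Perron--Frobenius eigenvalue. We have $\lambda>2$ unless $\Gamma_{\k}$ is an ordinary or affine Dynkin diagram. Calegari and Guo~\cite{CG} proved, effectively, that $\Q(\lambda^2)$ is abelian for only finitely many spiders with $\lambda>2$. We strengthen this to a statement about all the subfields of $\Q(\lambda^2)$. Let $\rd(F)=|\mathrm{disc}(F)|^{1/[F:\Q]}$ denote the root discriminant of a number field.

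\begin{theorem}\label{theorem:one}
There is an effectively computable constant $C=C(\Gamma,k)$ with the following property. Suppose that $\Gamma_{\k}$ has $n\ge C$ vertices and that $\lambda>2$. Let $K=\Q(\lambda^2)$. Then:
\begin{enumerate}
\item $[K:\Q]\ge n/C$.
\item Every proper subfield of $K$ has root discriminant at most $C$.
\item There is a proper subfield $F$ of $K$ containing all the others. It has degree at most $C(\log n)^{36}$, and the Galois group of $\lambda^2$ over $F$ is the alternating group $\Alt_m$ or the symmetric group $\Sym_m$, where $m=[K:F]$.
\end{enumerate}
\end{theorem}

\begin{corr}\label{corr:abelian}
There are effectively computable $N$ and $c>0$, depending only on $\Gamma$ and $k$, such that every spider with $n$ vertices and $\lambda>2$ satisfies
$$\Q(\lambda^2)\cap\Qab\subset\Q(\zeta_N),\qquad [\Qab(\lambda^2):\Qab]\ge cn .$$
Moreover, $\lambda$ is expressible by radicals for only finitely many of these spiders, and they can be effectively listed.
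\end{corr}

The theorem of~\cite{CG} says that $[\Qab(\lambda^2):\Qab]>1$ for large $n$. Since this degree is at most $n$, the corollary gives its exact order of growth.

The question comes from subfactors, where the index of a finite depth subfactor is known to be cyclotomic. Asaeda and Yasuda~\cite{AY} treated one family of $1$-spiders, and Calegari, Morrison and Snyder~\cite{CMS} treated all such families. For general $k$, a lower bound for $d=[K:\Q]$ which is linear in the \emph{shortest} leg is proved in~\cite{CG}. One can also apply general height bounds to the problem. For instance, the theorem of Amoroso and Zannier~\cite{AZ} gives $[\Qab(\lambda^2):\Qab]\gg d/(\log d)^{13}$. Such bounds lose a power of $\log d$, as in Lehmer's problem, so they do not confine $K\cap\Qab$ to a fixed field. The main point of this paper is part~(2) of Theorem~\ref{theorem:one}, which has no such loss. We prove it by showing that the different of a subfield divides a non-zero algebraic integer of bounded height.

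The argument also allows us to subdivide internal edges and to use other eigenvalues. For a connected graph $\Delta$, put
$$w(\Delta)=\sum_{v}\max(\deg v-2,0).$$
This depends only on the topological type of $\Delta$, and $w(\Gamma_{\k})\le w(\Gamma)+k$.

\begin{theorem}\label{theorem:topological}
For each $w$ there is an effectively computable $C=C(w)$ with the following property. Let $\lambda$ be any eigenvalue, with $|\lambda|>2$, of a connected graph $\Delta$ with $w(\Delta)\le w$. If $K=\Q(\lambda^2)$ has degree $d\ge C$, then parts (2) and (3) of Theorem~\ref{theorem:one} hold with $d$ in place of $n$. In particular, only finitely many such numbers $\lambda$ are expressible by radicals.
\end{theorem}

Here it is the eigenvalues and not the graphs which are finite in number: in \S\ref{section:examples} we give infinitely many homeomorphic graphs with $\lambda=\sqrt5$. We also show there that $F$ can differ from $\Q$ infinitely often, even when $\Gamma$ is a point. For bipartite graphs, however, we can often prove that $F=\Q$.

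\begin{theorem}\label{theorem:bipartite}
Suppose that $\Gamma$ is bipartite, that $k\ge1$, and that some spider $\Gamma_{\k}$ has $\lambda>2$. Then the Galois group of $\lambda^2$ over $\Q$ is $\Alt_d$ or $\Sym_d$ for a set of $\k$ of positive lower density. If $\Gamma$ is a point and $k=3$, this holds for all but $O(R^2(\log R)^{144})$ of the triples $\k\in[0,R]^3$.
\end{theorem}

\begin{remark}
One would like to know that only finitely many fields $F$ occur in Theorem~\ref{theorem:one}. We do not prove this, since a bound on the root discriminant leaves room for class field towers. It would follow from our proof if the logarithm could be removed from the case $s=2$ of Theorem~\ref{theorem:AV} below, as conjectured in~\cite{AD}. Our constants, unlike those of~\cite{CG}, are too large for practical computation. The identification of the group in part~(3) uses the classification of finite simple groups, but parts (1) and (2) do not.
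\end{remark}

\section{Acknowledgments}
Several devices used below are borrowed. Lemma~\ref{lemma:gap} is the gap principle of Lenstra~\cite{Lenstra}, and the description of the spectrum follows McKee and Smyth~\cite{MS}. Passing from a sparse polynomial to one in two variables by approximating its exponents is an idea found in the work of Filaseta, Ford and Konyagin~\cite{FFK}. Lemma~\ref{lemma:components} adapts an argument of Zannier~\cite{Zannier} on composite polynomials. Applying height bounds in several variables to the conjugates of one number is due to Amoroso and David~\cite{AD}; see also~\cite{AM}. The use of Minkowski's theorem in \S\ref{section:bipartite} is modelled on the case of trinomials~\cite{Osada}.

\section{Estimates}\label{section:estimates}
We write $h$ for the absolute logarithmic height. The \emph{length} of a polynomial is the sum of the absolute values of its coefficients. All implied constants in this paper are effectively computable.

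\begin{lemma}\label{lemma:gap}
Let $P=P_1+P_2\in\Z[t]$ have length at most $L$. Suppose that the exponents in $P_1$ are at most $a$ and those in $P_2$ are at least $a+g$, where $g>0$. If $\alpha\neq0$ is a root of $P$ but not of $P_1$, then $g\,h(\alpha)\le\log L$.
\end{lemma}

\begin{proof}
Let $\beta=\alpha^{-a}P_1(\alpha)=-\alpha^{-a}P_2(\alpha)\ne0$. Use the first expression at places where $|\alpha|_v\ge1$ and the second at the others. This gives $|\beta|_v\le L_v\min(1,|\alpha|_v)^g$, where $L_v=L$ for archimedean $v$ and $L_v=1$ otherwise. Now apply the product formula.
\end{proof}

We also need the following theorem of Amoroso and Viada.

\begin{theorem}[{\cite[Corollary~1.6]{AV}}]\label{theorem:AV}
If $\alpha_1,\ldots,\alpha_s$ are multiplicatively independent elements of a number field of degree $D$, then
$$h(\alpha_1)\cdots h(\alpha_s)\ge D^{-1}\left(1050\,s^5\log 3D\right)^{-s^2(s+1)^2}.$$
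\end{theorem}

\subsection{The spectrum of \texorpdfstring{$\Delta$}{Delta}}
Let $\Delta$, $w$ and $\lambda$ be as in Theorem~\ref{theorem:topological}, with no restriction yet on the degree. We use the notation
$$\lambda=\rho+\rho^{-1}\quad(|\rho|>1),\qquad \alpha=\rho^2,\qquad K=\Q(\lambda^2),\qquad d=[K:\Q].$$
Since $\alpha+\alpha^{-1}=\lambda^2-2$, the number $\alpha>1$ is a unit of degree at most $2$ over $K$.

\begin{lemma}\label{lemma:spectrum}
There is a constant $L=L(w)\ge2$ such that the following hold.
\begin{enumerate}
\item $\alpha$ is a root of a non-zero polynomial in $\Z[t]$ of length at most $L$. In particular, $h(\alpha)\le(\log L)/d$.
\item At most $2w$ conjugates of $\lambda^2$ lie outside $[0,4]$. Each conjugate of $\alpha$ is a positive real number or has absolute value $1$.
\item If $\alpha'$ and $\alpha''$ are conjugates of $\alpha$ with $\alpha'=\zeta(\alpha'')^{\pm1}$ for a root of unity $\zeta$, then $\zeta=1$. In particular, $\Q(\alpha^j)=\Q(\alpha)$ for all $j\ge1$.
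\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the set of vertices of valence at least $3$. It is non-empty because $|\lambda|>2$, and $|V|\le w$. Its complement consists of at most $3w$ paths, joined to $V$ only at their ends. If $M_r$ is the adjacency matrix of a path with $r$ vertices, the corner entries of $(t+t^{-1}-M_r)^{-1}$ are
$$\frac{t^r-t^{-r}}{t^{r+1}-t^{-r-1}}\qquad\text{and}\qquad\frac{t-t^{-1}}{t^{r+1}-t^{-r-1}}.$$
Eliminate the paths from $t+t^{-1}-M_\Delta$, where $M_\Delta$ is the adjacency matrix. The resulting Schur complement is indexed by $V$, and each entry is a sum of boundedly many terms, each of which is $\pm1$, $t^{\pm1}$, or minus one of the displayed fractions. Its determinant is a non-zero rational function vanishing at $\rho$. Clearing denominators, we get a non-zero $R\in\Z[t]$ of bounded length with $R(\rho)=0$. Then $R(t)R(-t)$ is a polynomial in $t^2$, which gives the first claim of (1). The second follows because the Mahler measure is at most the length.

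The eigenvalues of a path lie in $(-2,2)$. By interlacing, at most $2|V|$ eigenvalues of $\Delta$ lie outside $[-2,2]$. Since $\lambda$ is totally real, all conjugates of $\alpha+\alpha^{-1}$ are real and at least $-2$. This proves (2).

For (3), apply an automorphism so that $\alpha''=\alpha$. Then $|\alpha'|\neq1$, so $\alpha'$ is positive, and hence so is $\zeta$.
\end{proof}

\subsection{The spectrum of \texorpdfstring{$\Gamma_{\k}$}{Gammak}}
Now let $\lambda>2$ be the Perron--Frobenius eigenvalue of $\Gamma_{\k}$, and put $n_i=r_i+1$. Let $E_i$ be the matrix, indexed by the vertices of $\Gamma$, whose only non-zero entry is a $1$ in position $(v_i,v_i)$. Define
$$B(t)=(t^2+1)I-tM_\Gamma-\sum_{i=1}^kE_i,\qquad S(t,y)=B(t)+\sum_{i=1}^k\frac{t^2-1}{y_i-1}E_i,$$
$$G=\det S(t,y)\cdot\prod_{i=1}^k(y_i-1).$$
Since each $E_i$ has rank one, $G$ lies in $\Z[t,y_1,\ldots,y_k]$. It has degree at most $2|\Gamma|$ in $t$ and at most $1$ in each $y_i$, and it does not depend on $\k$.

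Along the $i$th leg, the entries of the Perron--Frobenius vector are proportional to $\rho^j-\rho^{-j}$, where $j=1$ at the free end and $j=n_i$ at $v_i$. The eigenvalue equation at the vertices of $\Gamma$ therefore says that the restriction $u$ of this vector to $\Gamma$ is killed by
$$S:=S(\rho,\alpha^{n_1},\ldots,\alpha^{n_k}).$$
In particular, $\rho$ is a root of $G(t,t^{2n_1},\ldots,t^{2n_k})$.

\begin{prop}\label{prop:degree}
If $\Gamma_{\k}$ has $n$ vertices and $\lambda>2$, then $d\gg n$, with an implied constant depending only on $\Gamma$ and $k$.
\end{prop}

\begin{proof}
The eigenvalue $\lambda$ is at most the largest valence, so it is bounded. The smallest spectral radius greater than $2$ of any graph is $2.0065\ldots$ (see~\cite{CDG,MS}; a multiple edge forces $\lambda\ge\sqrt5$). Hence $\alpha>1.17$ and $h(\rho)\gg1/d$.

Because $Su=0$, for every real vector $z$ we have
$$z^{T}Sz=\rho\sum_{\text{edges }ab\text{ of }\Gamma}u_au_b\left(\frac{z_a}{u_a}-\frac{z_b}{u_b}\right)^2.$$
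Adjacent vertices satisfy $u_a\le\lambda u_b$, so all the ratios $u_a/u_b$ are bounded. If $z\neq0$ is orthogonal to $u$, then the numbers $z_a/u_a$ take both signs. As $\Gamma$ is connected, it follows that $z^TSz\ge\eta\,z^Tz$ for such $z$, with an effective $\eta=\eta(\Gamma,k)>0$.

Order the legs so that $n_1\le\cdots\le n_k$. For $0\le j<k$, let
$$S_j=S-\sum_{i>j}\frac{\alpha-1}{\alpha^{n_i}-1}E_i .$$
Suppose that $n_{j+1}$ exceeds a suitable constant, so that $\|S-S_j\|<\eta$. Then all eigenvalues of $S_j$ but the smallest are positive. The smallest is negative, since $u^TS_ju<0$. Thus $\det S_j\ne0$.

The coefficient of $y_{j+1}\cdots y_k$ in $G$ specializes to $\det S_j\cdot\prod_{i\le j}(\alpha^{n_i}-1)\neq0$. So the terms of $G$ divisible by $y_{j+1}\cdots y_k$ contribute a part of $G(t,t^{2n_1},\ldots,t^{2n_k})$ which does not vanish at $\rho$. Their exponents exceed those of all the other terms by at least $2(n_{j+1}-n_1-\cdots-n_j-|\Gamma|)$. Lemma~\ref{lemma:gap} gives
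$$n_{j+1}\le n_1+\cdots+n_j+O(d).$$
This inequality also holds when $n_{j+1}$ is bounded, and the result follows by induction on $j$.
\end{proof}

\section{Subfields of fields defined by short polynomials}

This section makes no reference to graphs. Its purpose is to prove the following.

\begin{theorem}\label{theorem:rd}
Let $L\ge2$. Let $\alpha$ be a non-zero algebraic integer, not a root of unity, such that:
\begin{enumerate}
\item $\alpha$ is a root of a non-zero polynomial in $\Z[t]$ of length at most $L$.
\item The field $E=\Q(\alpha)$ equals $\Q(\alpha^j)$ for every $j\ge1$.
\end{enumerate}
If $F$ is a subfield of $E$ with
$$[E:F]>8\left(\frac{L\log L}{h(\alpha)}\right)^{1-1/L},$$
then $\rd(F)$ is bounded by an effectively computable function of $L$.
\end{theorem}

The idea is to differentiate a minimal $F$-linear relation between powers of $\alpha$. For this to be useful, the coefficients of the relation must generate a field of bounded degree. That will come from a lemma on plane curves.

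\begin{lemma}\label{lemma:components}
Let $\Phi=\sum_{j=0}^Tc_jt^{a_j}y^{b_j}$, where $c_j\in\Q^\times$ and the points $(a_j,b_j)\in\Z^2$ are distinct and not collinear. Let $X\subset\Gm^2$ be an irreducible component over $\Qbar$ of the curve $\Phi=0$. Suppose that $X$ has a point at which no proper non-empty subsum of $\Phi$ vanishes. Then $X$ has at most $T^2$ conjugates under $\Gal(\Qbar/\Q)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the Newton polygon of $X$. If $\Pi$ were a segment, then $X$ would be a translate of a subtorus. By independence of characters, the subsum of $\Phi$ along each line parallel to $\Pi$ would vanish on $X$, contrary to our hypotheses. So $\Area(\Pi)>0$.

Let $g$ be the genus of the smooth projective model of $X$, and let $\Sigma$ be the set of zeros and poles of $t$ and $y$ on that model. For a lattice polygon $\Pi'$, put
$$\mathscr{H}(\Pi')=-\sum_{v\in\Sigma}\ \min_{(a,b)\in\Pi'}\bigl(a\,v(t)+b\,v(y)\bigr).$$
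This function is additive for Minkowski sums. It vanishes on points, and hence is non-negative. By the theory of Newton polygons, each vector $(v(t),v(y))$ with $v\in\Sigma$ is an inner normal to an edge of $\Pi$, and the lengths of the vectors belonging to one edge add up to the length of that edge. Hence $\mathscr{H}(\Pi)=2\Area(\Pi)$, and $|\Sigma|$ is at most the number of lattice points on the boundary of $\Pi$. By Baker's inequality (see~\cite{Beelen}), $g$ is at most the number of interior lattice points. Pick's formula now gives
$$2g-2+|\Sigma|\le2\Area(\Pi)=\mathscr{H}(\Pi).$$

The theorem of Brownawell and Masser~\cite{BM} states that a vanishing sum of $T+1$ $\Sigma$-units with no vanishing proper subsum has projective height at most $\binom T2(2g-2+|\Sigma|)$. For the terms of $\Phi$ restricted to $X$, this height is $\mathscr{H}(\Pi_\Phi)$, where $\Pi_\Phi$ is the Newton polygon of $\Phi$. If $X$ has $\nu$ conjugates, then $\Phi$ has $\nu$ distinct irreducible factors with polygon $\Pi$. Thus
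$$\nu\,\mathscr{H}(\Pi)\le\mathscr{H}(\Pi_\Phi)\le\binom T2\mathscr{H}(\Pi).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:rd}]
In this proof, ``bounded'' means effectively bounded in terms of $L$. Put $m=[E:F]$. Since $h(\alpha)\le\log L$, we have $m>8$.

After passing to a subsum and dividing by a power of $\alpha$, we have a relation
$$\sum_{j=0}^Tc_j\alpha^{a_j}=0,\qquad 0=a_0<a_1<\cdots<a_T=N,$$
of length at most $L$, with no vanishing proper subsum. The hypotheses are preserved if we replace $\alpha$ by a positive power, so we may assume that the $a_j$ have greatest common divisor $1$. As $\alpha\notin\Q$, we have $2\le T<L$. Applying Lemma~\ref{lemma:gap} to each gap $a_{j+1}-a_j$, we find that
\begin{equation}\label{eq:N}
N h(\alpha)\le L\log L,\qquad\text{and hence}\qquad m>8N^{1-1/(T-1)}.
\end{equation}

Choose a minimal set of indices $j_0<\cdots<j_s$ for which the powers $\alpha^{a_{j_i}}$ are linearly dependent over $F$, and put $x_i=\alpha^{a_{j_i}-a_{j_0}}$. Then
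\begin{equation}\label{eq:relation}
1+\gamma_1x_1+\cdots+\gamma_sx_s=0,\qquad\gamma_i\in F^\times,
\end{equation}
and $x_1,\ldots,x_s$ are linearly independent over $F$. So there are $F$-embeddings $\sigma_1,\ldots,\sigma_s$ of $E$ in $\Qbar$ with
$$\delta:=\det(\sigma_lx_i)_{1\le l,i\le s}\ne0 .$$
By~\eqref{eq:N}, the $x_i$ have bounded height. Hence so does $\delta$, and by Cramer's rule so do the $\gamma_i$.

\medskip

We claim that $F_0=\Q(\gamma_1,\ldots,\gamma_s)$ has bounded degree. Let $Q\ge1$ be the largest integer with $Q^{T-1}<N$, so that $Q\ge\frac12N^{1/(T-1)}$. By Dirichlet's theorem, there are integers $b$ and $b_1,\ldots,b_{T-1}$ with
$$1\le b\le Q^{T-1},\qquad |b_j-ba_j/N|\le1/Q .$$
Put $b_0=0$ and $b_T=b$. The points $(a_j,b_j)$ lie in a parallelogram of area $2N/Q$. They are not collinear, for otherwise $N$ would divide every $ba_j$, and hence $b$. Consider
$$\Phi=\sum_{j=0}^Tc_jt^{a_j}y^{b_j},\qquad
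\Psi=t^{a_{j_0}}y^{b_{j_0}}+\sum_{i=1}^s\gamma_i\,t^{a_{j_i}}y^{b_{j_i}} .$$
Both vanish at the $m$ points $(\sigma\alpha,1)$, where $\sigma$ runs over the $F$-embeddings of $E$. By the Bernstein--Kushnirenko theorem~\cite{Bernstein}, the number of isolated common zeros in $\Gm^2$ is at most twice the area of the parallelogram. By~\eqref{eq:N}, this is $4N/Q<m$. So one of our $m$ points lies on an irreducible curve $X$ on which both $\Phi$ and $\Psi$ vanish. No proper subsum of $\Phi$ vanishes at that point, and Lemma~\ref{lemma:components} shows that $X$ has at most $T^2$ conjugates over $\Q$.

Let $Y$ be the union of the conjugates of $X$ over $F$. Then $Y$ contains all $m$ points, and $\Psi$ vanishes on $Y$. Suppose that $\tau\in\Gal(\Qbar/\Q)$ stabilizes $Y$. Then $\tau\Psi-\Psi$ vanishes on $Y$, so $\sum_i(\tau\gamma_i-\gamma_i)\sigma_lx_i=0$ for all $l$. Since $\delta\neq0$, it follows that $\tau$ fixes $F_0$. But $Y$ has at most $2^{T^2}$ conjugates, so $[F_0:\Q]\le2^{T^2}$, as claimed.

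\medskip

The $\gamma_i$ now have bounded degree and height, so they lie in an effectively computable finite set. In particular, $\rd(F_0)$ is bounded, and there is a bounded positive integer $D$ such that every $D\gamma_i$ is integral.

Let $\diff$ be the different of $F/F_0$. Write $x_i=\beta^{e_i}$, where $\beta$ is a positive power of $\alpha$ and $\gcd(e_1,\ldots,e_s)=1$. By hypothesis, $E=F_0(\beta)$. The minimal polynomial $f$ of $\beta$ over $F_0$ is monic, so by~\eqref{eq:relation} it divides $D(1+\sum\gamma_it^{e_i})$ in $\OL_{F_0}[t]$. Now $f'(\beta)$ lies in the different of $E/F_0$, which is contained in $\diff\OL_E$. Differentiating at $\beta$ and multiplying by $\beta$, we obtain
$$\sum_{i=1}^se_i\,D\gamma_i\,x_i\in\diff\OL_E .$$
The embeddings $\sigma_l$ fix $\diff$ and the $\gamma_i$. Hence, in the ring of all algebraic integers,
$$\sum_{i=1}^se_i\,D\gamma_i\,\sigma_lx_i\equiv0\pmod{\diff}\qquad(1\le l\le s).$$
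Multiplying by the adjugate matrix gives $\delta\,e_iD\gamma_i\equiv0\pmod\diff$ for each $i$. The $e_i$ have no common factor, so $\diff$ divides
$$\xi=\delta\prod_{i=1}^s(D\gamma_i),$$
which is a non-zero algebraic integer of bounded height. Taking norms,
$$\rd(F)=\rd(F_0)\cdot N_{F/\Q}(\diff)^{1/[F:\Q]}\le\rd(F_0)\cdot\exp h(\xi).\qedhere$$
\end{proof}

\section{Proof of Theorem~\ref{theorem:one}}

We first prove Theorem~\ref{theorem:topological}, and we return to its notation. Let $\theta_1=\lambda^2,\theta_2,\ldots,\theta_d$ be the conjugates of $\lambda^2$. For each $i$, choose a conjugate $\alpha_i$ of $\alpha$ with $\alpha_i+\alpha_i^{-1}=\theta_i-2$.

\begin{lemma}\label{lemma:tuples}
Fix $s\ge2$. If $d$ is sufficiently large in terms of $s$ and $w$, then any $s$ distinct conjugates of $\lambda^2$ generate a field of degree
$$\gg_{s,w}d^s(\log d)^{-s^2(s+1)^2}.$$
\end{lemma}

\begin{proof}
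Adjoining the corresponding $\alpha_i$ multiplies the degree by at most $2^s$, and gives a field of degree at most $(2d)^s$. Also $h(\alpha_i)\le(\log L)/d$. By Theorem~\ref{theorem:AV}, it is therefore enough to show that these $\alpha_i$ are multiplicatively independent.

Suppose first that $s=2$. The $\alpha_i$ have the same positive height, so a non-trivial relation $\alpha_i^a=\alpha_j^b$ forces $a=\pm b$. Lemma~\ref{lemma:spectrum}(3) then gives $\alpha_i=\alpha_j^{\pm1}$, and so $i=j$. In particular, each ordered pair of distinct $\theta_i$ has a Galois orbit of size $\gg d^2(\log d)^{-36}$.

In general, suppose that $\prod_{i\in I}\alpha_i^{a_i}=1$, where $|I|=s$ and $a_j\ne0$ for some $j\in I$. Call a conjugate of $\lambda^2$ \emph{large} if it exceeds $4$. There are between $1$ and $2w$ large conjugates. The proportion of Galois automorphisms $\tau$ for which $\tau\theta_j$ is large is at least $1/d$. For $i\neq j$, the proportion for which $\tau\theta_j$ and $\tau\theta_i$ are both large is $\ll_w(\log d)^{36}/d^2$. So, for large $d$, there is a $\tau$ such that $\tau\theta_j$ is the only large number among the $\tau\theta_i$ with $i\in I$. Applying $\tau$ to the relation and taking absolute values gives $|\tau\alpha_j|^{a_j}=1$, a contradiction.
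\end{proof}

The next lemma is our only use of the classification of finite simple groups.

\begin{lemma}\label{lemma:class}
There is an absolute integer $c\geq 1$ such that every primitive permutation group $H$ of degree $m\ge2$ has a non-trivial element with at most $m^c$ conjugates.
\end{lemma}

\begin{proof}
Take a minimal normal subgroup of $H$. If it is abelian, it has order $m$ and we are done. Otherwise it is $T^r$ for a non-abelian simple group $T$, and $r<m$ since $2^r$ divides $m!$. It suffices to find a subset $\mathscr{C}\subset T$ of size $m^{O(1)}$ which is stable under $\mathrm{Aut}(T)$ and contains a non-trivial element, since the union of the copies of $\mathscr{C}$ in the $r$ factors is then stable under $H$. As $T$ embeds in $\Sym_m$, we may use the lower bounds for $m$ in~\cite[\S\S5.2--5.3]{KL}.
\begin{enumerate}
\item If $T=\Alt_l$ with $l\ge7$, then $l\le m$. Take the $3$-cycles.
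\item If $T$ is classical, with natural module of dimension $l\ge9$ over $\F_q$ (or $\F_{q^2}$ in the unitary case), then $m\ge q^{l/2}$. Take the elements represented by unipotent matrices $g$ with $\mathrm{rank}(g-1)\le2$. They include the long root elements, and there are at most $q^{8l}$ of them. The set is stable because automorphisms of $T$ come from semilinear maps and the inverse transpose.
\item If $T$ is any other group of Lie type over $\F_q$, then $|T|\le q^{248}$ and $m\ge q^{1/2}$. Take $\mathscr{C}=T$.
\end{enumerate}
Finitely many groups remain, and for these we also take $\mathscr{C}=T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:topological}]
Let $d$ be large in terms of $w$, and let $F$ be a proper subfield of $K$, of index $m$. Some $\theta_i\neq\theta_1$ is conjugate to $\theta_1$ over $F$, and $[\Q(\theta_1,\theta_i):\Q]\le dm$. By Lemma~\ref{lemma:tuples},
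\begin{equation}\label{eq:index}
m\gg d(\log d)^{-36},\qquad [F:\Q]\ll(\log d)^{36}.
\end{equation}
The case $s=1$ of Theorem~\ref{theorem:AV} gives $1/h(\alpha)\ll d(\log d)^4$. Since $[\Q(\alpha):F]\ge m$, the inequality required in Theorem~\ref{theorem:rd} holds for large $d$. The other hypotheses hold by Lemma~\ref{lemma:spectrum}. Hence $\rd(F)$ is bounded in terms of $w$, which is part~(2).

By~\eqref{eq:index}, the compositum of two proper subfields has degree $\ll(\log d)^{72}$, so it is again proper. Thus a proper subfield of largest degree contains all the others. From now on $F$ denotes this field. The Galois group $H$ of $\lambda^2$ over $F$ is then primitive of degree $m$.

Take $g\in H$ as in Lemma~\ref{lemma:class}, and put $j=c+1$. Suppose that $g$ moves at least $3j$ points. Then there is a tuple $(z_1,gz_1,\ldots,z_j,gz_j)$ of $2j$ distinct conjugates of $\lambda^2$ over $F$. Its image under $\tau\in H$ is determined by $\tau z_1,\ldots,\tau z_j$ and $\tau g\tau^{-1}$, so its orbit has at most $m^{j+c}=m^{2j-1}$ elements. These $2j$ conjugates therefore generate a field of degree at most $[F:\Q]\,m^{2j-1}\le d^{2j-1}$ over $\Q$. This contradicts Lemma~\ref{lemma:tuples}.

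So $g$ moves fewer than $3j$ points. By a theorem of Jordan~\cite[\S3.3]{DM}, a primitive group with a non-trivial element moving at most $\mu$ points contains the alternating group once its degree exceeds an explicit function of $\mu$. Hence $H\supset\Alt_m$ for large $d$, which completes part~(3).

Finally, if $\lambda$ is expressible by radicals, then $d$ must be bounded. All conjugates of the algebraic integer $\lambda$ have absolute value at most $w+2$, so there are only finitely many possibilities.
\end{proof}

Theorem~\ref{theorem:one} follows from Theorem~\ref{theorem:topological} and Prop.~\ref{prop:degree}, since $d\le n$.

\begin{proof}[Proof of Corollary~\ref{corr:abelian}]
For $n$ beyond an effective bound we have $m\ge5$, so $\lambda$ is not expressible by radicals. The finitely many smaller spiders can be examined one at a time, and absorbed into $N$ and $c$.

For the others, $K'=K\cap\Qab$ is a proper subfield of $K$, so $\rd(K')\le C$. Let $\mathfrak f$ be its conductor. For each prime $p\mid\mathfrak f$, the characters of $K'$ whose conductor has smaller $p$-part than $\mathfrak f$ form a proper subgroup. The conductor-discriminant formula therefore gives $\mathfrak f^{1/2}\le\rd(K')\le C$. So $K'$ lies in a fixed field $\Q(\zeta_N)$, and
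$$[\Qab(\lambda^2):\Qab]=[K:K']\ge\frac{n}{CN}.\qedhere$$
\end{proof}

\section{Examples}\label{section:examples}

We give two examples which mark the limits of these results. The first shows that $F$ cannot be dispensed with, and that $C$ and $N$ must depend on $\Gamma$. Attach a leg of the same length $r$ to every vertex of $\Gamma$. Let $U_r$ be the characteristic polynomial of a path with $r$ vertices. The restriction to $\Gamma$ of the Perron--Frobenius vector is a positive eigenvector of $M_\Gamma$, and so the Perron--Frobenius eigenvalue of $\Gamma$ is
$$\lambda_\Gamma=\lambda-U_{r-1}(\lambda)/U_r(\lambda).$$
The right side is an odd rational function of $\lambda$. Hence $\Q(\lambda_\Gamma^2)\subset K$ for every $r$. If $\Gamma$ is a path with $p-1$ vertices, this subfield is $\Q(\zeta_p+\zeta_p^{-1})$.

The second shows that Prop.~\ref{prop:degree}, and the finiteness theorem of~\cite{CG}, fail for arbitrary subdivisions.

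\begin{prop}
For $j\ge2$, take an edge $vv'$, attach a cycle of length $2j$ through $v$, and attach two legs of length $j-1$ at $v'$. These graphs are all homeomorphic, and all have Perron--Frobenius eigenvalue $\sqrt5$.
\end{prop}

\begin{proof}
Let $\varphi=(1+\sqrt5)/2$, and put $c_i=\varphi^i+\varphi^{-i}$ and $s_i=\varphi^i-\varphi^{-i}$. Assign $c_i$ to the vertices of the cycle at distance $i$ from the vertex opposite $v$. Assign $s_1,\ldots,s_{j-1}$ to each leg, starting at the free end, and $s_j$ to $v'$. The eigenvalue equation for $\sqrt5=\varphi+\varphi^{-1}$ holds away from $v$ and $v'$. At these two vertices it reads $c_{j+1}-c_{j-1}=s_j$ and $s_{j+1}-s_{j-1}=c_j$. Both hold because $\varphi-\varphi^{-1}=1$.
\end{proof}

\section{Bipartite Spiders}\label{section:bipartite}

In this section we prove Theorem~\ref{theorem:bipartite}. Implied constants depend only on $\Gamma$ and $k$. Since $\lambda$ increases with $\k$, only $O(R^{k-1})$ tuples in $[0,R]^k$ have $\lambda\le2$. We may therefore assume that $\lambda>2$ and that $n$ is large. By Theorem~\ref{theorem:one}, our task is to show that $F=\Q$.

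Because $\Gamma$ is bipartite, the polynomial $G$ of \S\ref{section:estimates} is even in $t$. We now regard it as a polynomial in $q=t^2$ and the $y_i$. Its constant term is $\pm1$. The coefficient of $y_1\cdots y_k$ is the monic polynomial $A(q)=\det B(t)$. Put
$$P(q)=G(q,q^{n_1},\ldots,q^{n_k}),\qquad \partial=q\frac{\partial}{\partial q}+\sum_{i=1}^kn_iy_i\frac{\partial}{\partial y_i}.$$
Then $P(\alpha)=0$, and $qP'(q)$ is the specialization of $\partial G$.

Let $U=\lceil C_1(\log n)^{36}\rceil$, where $C_1$ is a large constant to be chosen below. Call $\k$ \emph{generic} if there is no relation $u_0+\sum u_in_i=0$ in integers with $0<\max|u_i|\le U$. The number of $\k\in[0,R]^k$ which are not generic is
\begin{equation}\label{eq:count}
O\left(R^{k-1}(\log R)^{36(k+1)}\right).
\end{equation}

\begin{lemma}\label{lemma:gcd}
Let $\k$ be generic. Let $G_1,G_2$ be non-zero coprime polynomials in $q,y_1,\ldots,y_k$, of degree at most $|\Gamma|+k$, over any field. If $f(q)$ divides both $G_i(q,q^{n_1},\ldots,q^{n_k})$ and $f(0)\ne0$, then $\deg f\ll n/U$. The implied constant depends neither on the field nor on $C_1$.
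\end{lemma}

\begin{proof}
Let $\phi(U)=\binom{U+k+1}{k+1}$ be the dimension of the space of polynomials of degree at most $U$, and let $g_i=\deg G_i$. By coprimality, the image of this space modulo $(G_1,G_2)$ has dimension at most
$$\phi(U)-\phi(U-g_1)-\phi(U-g_2)+\phi(U-g_1-g_2)\ll U^{k-1}.$$
Since $\k$ is generic, the $\phi(U)$ monomials specialize to distinct powers $q^j$, with $0\le j\ll Un$. We may assume that $\deg f>0$. Cover this range by $O(1+Un/\deg f)$ blocks of $\deg f$ consecutive integers. The powers in a single block are linearly independent modulo $f$, so each block receives $O(U^{k-1})$ monomials. Hence $U^2\ll1+Un/\deg f$, which gives the result because $U$ is large.
\end{proof}

\begin{lemma}\label{lemma:unramified}
For a suitable $C_1$, the following holds for all generic $\k$ with $n$ large. Let $p$ be a prime, and suppose that $\partial G=p^sH$, where $s\geq0$ and $H$ has integer coefficients. Suppose that every common factor of $G$ and $H$ over $\Fbar_p$ lies in $\Fbar_p[q]$. Then the different $\diff$ of $F/\Q$ satisfies $v_\p(\diff)\le v_\p(p^s)$ for all primes $\p\mid p$ of $F$.
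\end{lemma}

\begin{proof}
Let $f$ and $f_\Q$ be the minimal polynomials of $\alpha$ over $F$ and $\Q$. The duals of $\OL_F[\alpha]$ and $\Z[\alpha]$ for the trace to $\Q$ are $\diff^{-1}f'(\alpha)^{-1}\OL_F[\alpha]$ and $f_\Q'(\alpha)^{-1}\Z[\alpha]$. The first is contained in the second, so $f_\Q'(\alpha)\in\diff\OL_F[\alpha]$. Consequently
$$p^sH(\alpha,\alpha^{n_1},\ldots,\alpha^{n_k})=\alpha P'(\alpha)\in\diff\OL_F[\alpha].$$
Suppose that $v_\p(\diff)>v_\p(p^s)$. Since $\OL_F[\alpha]=\OL_F[q]/(f)$ is free over $\OL_F$, it follows that $f$ divides the specializations of both $G$ and $H$ modulo $\p$. Also $f(0)$ is a unit. The greatest common divisor of $G$ and $H$ over $\Fbar_p$ is a polynomial in $q$ of degree at most $|\Gamma|$. Removing it and applying Lemma~\ref{lemma:gcd}, we get $\deg f\le|\Gamma|+O(n/U)$. But $\deg f\ge[K:F]\gg n(\log n)^{-36}$. This is a contradiction if $C_1$ and $n$ are large enough.
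\end{proof}

Say that $\k$ is \emph{good at $p$} if the hypothesis of this lemma holds with $s=0$.

\begin{lemma}\label{lemma:good}
For each prime $p$, at least $(p-1)^k$ residue classes of $\k$ modulo $p$ are good at $p$. For all $p$ outside a finite set independent of $\k$, every $\k$ is good at $p$.
\end{lemma}

\begin{proof}
Factor $G$ over $\Fbar_p$. Each $y_i$ occurs in exactly one irreducible factor, and that factor is simple. Let $g$ be such a factor, involving the $y_i$ with $i\in I$. Then $g$ divides $\partial G$ if and only if $\partial g$ is a constant multiple of $g$. Since $g$ has a non-zero constant term, this means that $\partial g=0$.

As $A$ is monic, $g$ contains a monomial $q^j\prod_{i\in I}y_i$. So $\partial g\ne0$ whenever $j+\sum_{i\in I}n_i\not\equiv0\pmod p$. There are at most $k$ such conditions, and they involve disjoint sets of variables. This proves the first claim.

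Let $A_i(q)$ be the coefficient of the monomial $\prod_{l\ne i}y_l$ in $G$. For $i\in I$, the reduction of $A_i/A$ is the ratio of the coefficients of $\prod_{l\in I\setminus\{i\}}y_l$ and $\prod_{l\in I}y_l$ in $g$. If $\partial g=0$, it follows that
\begin{equation}\label{eq:bad}
q(A_i'A-A_iA')\equiv n_iA_iA\pmod p .
\end{equation}
It thus suffices to show that $q(A_i'A-A_iA')$ and $A_iA$ are linearly independent over $\Q$, since they then remain so modulo all but finitely many primes. This will follow if $A_i/A$ has a pole at some $q>1$.

Expanding the determinant gives $A_i=-A+(q-1)B_i$, where $B_i$ is the principal minor of $B(t)$ obtained by deleting $v_i$. The matrix $B(\rho)$ has a negative eigenvalue, since $u^TB(\rho)u<u^TSu=0$. On the other hand, $B(t)$ is positive definite for large $t$. So its least eigenvalue vanishes at some $t_0>\rho$. By the Perron--Frobenius theorem, the kernel of $B(t_0)$ is spanned by a positive vector. Hence $A=0$ and $B_i\neq0$ at $q=t_0^2$, as required.
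\end{proof}

By Lemma~\ref{lemma:good}, the Chinese remainder theorem and~\eqref{eq:count}, the tuples which are generic and good at every prime have positive density. For such tuples with $n$ large, $F/\Q$ is unramified by Lemma~\ref{lemma:unramified}, and so $F=\Q$ by Minkowski's theorem. This proves the first part of Theorem~\ref{theorem:bipartite}.

\subsection{\texorpdfstring{$3$}{3}-Spiders}
Let $\Gamma$ be a point and $k=3$. In terms of the elementary symmetric functions $e_i$ of $y_1,y_2,y_3$, we have
$$G=(q-2)e_3+e_2-qe_1+2q-1 .$$
Here $A=q-2$ and $A_i=1$, so~\eqref{eq:bad} reads $-q\equiv n_i(q-2)$. This is impossible for odd $p$, and hence every $\k$ is good at every odd prime.

Modulo $2$ we have $G\equiv q(e_3+e_1)+(e_2+1)$. The polynomial $e_2+1=y_1(y_2+y_3)+(y_2y_3+1)$ is irreducible over $\Fbar_2$. It does not divide $e_3+e_1$, as one sees by setting $y_3=0$. So $G$ is irreducible over $\Fbar_2$. If $\k$ is not good at $2$, it follows that $\partial G=2H$ with $H$ integral. The polynomial $H$ has no constant term, and the monomial $q$ occurs in it with coefficient $1$. So $H$ is not a constant multiple of $G$ modulo $2$, and by degrees it is prime to $G$. Thus Lemma~\ref{lemma:unramified} applies with $s=1$.

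For every generic $\k$ with $n$ large, we conclude that $\diff$ divides $2$, and so $\rd(F)\le2$. But $F$ is totally real. A real quadratic field has root discriminant at least $\sqrt5$, and in degree $e\ge3$ Minkowski's bound gives $\rd(F)\ge(e^e/e!)^{2/e}>2$. Hence $F=\Q$. Together with~\eqref{eq:count}, this completes the proof of Theorem~\ref{theorem:bipartite}.

\begin{remark}
There are infinitely many exceptional triples. For $\k=(1,b,b+2)$, the number $y=\alpha^{b+1}$ is a root of
$$\frac{G(\alpha,\alpha^2,y,\alpha^2y)}{\alpha-1}=\alpha^2(\alpha^2-\alpha-1)y^2+\alpha(\alpha^2+1)y-(\alpha^2+\alpha-1).$$
This quadratic has discriminant $5\alpha^2(\alpha^2-1)^2$, so $\sqrt5\in\Q(\alpha)$. For large $b$, the field $\Q(\alpha)$ is not totally real, and $K$ is its maximal totally real subfield. Hence $\Q(\sqrt5)\subset F$.
\end{remark}

\end{document}
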